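\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dy}{\partial_y}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corr}[theo]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1. }}{\hfill$\blacksquare$\bigskip}

\begin{document}

\begin{center}
{\Large\sc Dimension-free bounds for systems of reaction-diffusion:
the sharp range of growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider reaction-diffusion systems with unequal diffusion coefficients. The reaction either dissipates the entropy and is at most quadratic, or dissipates the mass and is subquadratic. We prove that bounded data give global solutions, with an $L^\infty$ bound on each finite time interval which does not depend on the space dimension. The same bound holds when the Laplacian is replaced by the generator of an arbitrary sub-Markov semigroup. The proof uses no smoothing effect: it rests on a convex interaction functional of the history of the solution at one point. Two counterexamples show that both ranges of growth are exact.
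\end{abstract}

\noindent{\bf Key words.} Reaction-diffusion systems. Global regularity. Markov semigroups. Interaction functionals.

\medskip
\noindent{\bf AMS Subject classification.} 35K57, 35B45, 47D07, 35L60.

\section{Introduction}

Reaction-diffusion systems with subquadratic or quadratic reactions, and with the usual structure of chemical kinetics, have global smooth solutions in every dimension $N$. The known proofs rely on parabolic regularization, and their constants depend on $N$. Here we determine the growth for which the dimension, and even the nature of the diffusion, plays no role.

The systems under study are
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dt a-D\Delta a=Q(a),\qquad t>0,\ x\in\R^N,\\[0.2cm]
a(0,x)=a^0(x)\in\R^P_+,
\end{array}\right.
\end{equation}
where $D=\mathrm{diag}(D_1,\dots,D_P)$, $D_i>0$, and $Q\in C^1(\R^P_+;\R^P)$. The coefficients need not be close to each other, and they need not be distinct. Our estimates involve $D$ only through
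\[
\gamma=\min\{|D_i-D_j|:\ D_i\neq D_j\}\big/\max_i D_i ,
\]
with $\gamma=1$ if all the $D_i$ are equal. Given $\Lambda>0$, $\nu\geq1$ and $\omega\in(0,\infty)^P$, consider the conditions
\begin{align}
&Q_i(a)\geq0, && a\in\R^P_+,\ a_i=0,\label{pos}\\
&|\nabla Q_i(a)|\leq\Lambda(1+|a|)^{\nu-1}, && a\in\R^P_+,\label{growth}\\
&\textstyle\sum_i Q_i(a)\leq0, && a\in\R^P_+,\label{mass}\\
&\textstyle\sum_i Q_i(a)\ln(a_i/\omega_i)\leq0, && a\in(0,\infty)^P.\label{entropy}
\end{align}
Condition \eqref{pos} keeps the concentrations nonnegative, and \eqref{growth} limits the order of the reaction to $\nu$. Conditions \eqref{mass} and \eqref{entropy} express the dissipation of mass and of entropy. We need only one of these last two, and we distinguish two cases:
\begin{itemize}
\item[(E)] \eqref{pos}, \eqref{growth} and \eqref{entropy} hold, with $\nu\leq2$;
\item[(M)] \eqref{pos}, \eqref{growth} and \eqref{mass} hold, with $\nu<2$.
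\end{itemize}
Case (E) contains every mass action network of order at most two with a detailed balance equilibrium $\omega$. The basic example is $A_1+A_3\rightleftharpoons A_2+A_4$, for which $Q_i(a)=(-1)^i(a_1a_3-a_2a_4)$.

Our main result reads as follows.

\begin{theo}\label{th1}
Assume {\rm(E)} or {\rm(M)}. For all $T,M_0>0$ there is a constant $M$, depending only on $T,M_0,P,\Lambda,\nu,\omega,\gamma$, with the following property. For every $N\geq1$ and every measurable $a^0$ with $0\leq a_i^0\leq M_0$, the system \eqref{sys} has a unique global nonnegative solution which is bounded on bounded time intervals, and
\[
0\leq a_i\leq M\quad\text{on }[0,T]\times\R^N,\qquad 1\leq i\leq P.
\]
The solution is smooth if $Q$ and $a^0$ are smooth.
\end{theo}

Caputo and Vasseur \cite[Theorem 1]{CV} proved global regularity for $\nu<2$. They assumed both \eqref{entropy} and equality in \eqref{mass}, and data with finite mass, entropy and first moment. Quadratic growth was treated by Kanel \cite{Ka} under conservation of mass, by Goudon and Vasseur \cite{GV} for $N\leq2$, and by Souplet \cite{So} under \eqref{mass} and \eqref{entropy}; Remark 1(b) of \cite{So} relaxes the entropy condition. Caputo, Goudon and Vasseur \cite{CGV} reached exponents slightly above 2, with a margin depending on $N$ and $D$. Fellner, Morgan and Tang \cite{FMT} did so without the entropy. Pierre and Schmitt \cite{PS1,PS2} showed that superquadratic systems with dissipation of mass can blow up.

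These existence proofs use Sobolev inequalities, H\"older estimates or derivative bounds for the heat kernel. The new point in Theorem \ref{th1} is that $M$ does not depend on $N$. Behind it lies a statement in which the Laplacian has disappeared.

Let $\mu$ be a finite measure. We call \emph{sub-Markov} a strongly continuous semigroup $(S_t)$ on $L^1(\mu)$ such that $0\leq f\leq1$ implies $0\leq S_tf\leq1$. If $L$ is its generator, a solution of $\dt a-DLa=Q(a)$ is a nonnegative function $a\in C([0,\infty);L^1(\mu)^P)$, bounded on bounded time intervals, such that
\begin{equation}\label{mild}
a_i(t)=S_{D_it}a_i^0+\int_0^tS_{D_i(t-s)}Q_i(a(s))\,ds,\qquad 1\leq i\leq P.
\end{equation}

\begin{theo}\label{th2}
Assume {\rm(E)} or {\rm(M)}, and let $D_i\geq0$. For every sub-Markov semigroup and every $a^0$ with $0\leq a^0_i\leq M_0$, the problem \eqref{mild} has a unique global solution. It satisfies $0\leq a_i(t)\leq M$ for $t\leq T$, with the constant $M$ of Theorem \ref{th1}.
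\end{theo}

The finiteness of $\mu$ is a matter of choosing a weight. For the heat semigroup, or for translations, one can take $d\mu=e^{-|x|}dx$. For a symmetric sub-Markov semigroup on a $\sigma$-finite space, one can take the weight $\phi=\int_0^\infty e^{-t}S_tg\,dt$ with $0<g\in L^1\cap L^\infty$, since $S_t\phi\leq e^t\phi$. Theorem \ref{th2} therefore covers arbitrary Riemannian manifolds, arbitrary open sets with Dirichlet or Neumann conditions, weighted graphs, nonlocal diffusions, and diffusions in infinite dimension.

Foug\`eres, Gentil and Zegarli\'nski \cite{FGZ} studied this abstract setting. Their result for the four species system allows unbounded data, but requires a logarithmic Sobolev inequality and pairwise equal diffusion coefficients. The fractional Laplacian on $\R^N$ was treated by Nguyen and Tang \cite{NT}.

Neither (E) nor (M) can be enlarged.

\begin{theo}\label{th3}
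Let $0<\underline d<\bar d$. In each of the two cases below, there are coefficients $D_i\in[\underline d,\bar d]$ and a smooth $Q$ which satisfies \eqref{pos}, $|\nabla Q_i(a)|\leq\Lambda|a|^{\nu-1}$ and $\sum_iQ_i=0$, such that the following holds. There are dimensions $N_n$, times $t_n<1$ and uniformly bounded nonnegative data in $C_c^\infty(\R^{N_n})$ whose solutions $a^n$ exist on $[0,t_n]$ and satisfy $\|a^n(t_n)\|_\infty\to\infty$.
\begin{itemize}
\item[{\rm(a)}] $\nu>2$ is arbitrary, $P=3$, and \eqref{entropy} holds with $\omega_i=1$.
\item[{\rm(b)}] $\nu=2$ and $P=12$.
\end{itemize}
\end{theo}

So a dimension-free bound holds under \eqref{entropy}, with or without \eqref{mass}, exactly when $\nu\leq2$. Under \eqref{mass} alone it holds exactly when $\nu<2$. In particular, the superquadratic margin of \cite{CGV,FMT} has no dimension-free counterpart, and neither has the quadratic theory without entropy of \cite{Ka,FMT}. The number of species in (a) is minimal, by the maximum principle for $P=2$ of \cite[Theorem 2]{CV}. We do not try to optimize the dependence of $M$ on $T$ and $\gamma$.

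\medskip
The method is suggested by the following observation. On functions of $s=|x|^2/(2N)$ we have $\Delta=\partial_s+\frac{2s}{N}\partial_s^2$. For large $N$, the system \eqref{sys} thus contains the one-dimensional discrete velocity models of kinetic theory, which have no smoothing effect. Their global theory, due to Crandall and Tartar \cite{Ta}, Beale \cite{Be} and Bony \cite{Bo}, controls each species along the characteristics of the others. Bony's proof uses an interaction potential in the spirit of Glimm \cite{Gl}. We borrow both ideas.

A general generator has no characteristics, and its state space has no order. We therefore fix $x$ and build the interaction potential on the history $t\mapsto a(t,x)$, with time in the role of the ordered variable. The generator averages histories, so only convex functionals behave well under it. The potential is not convex, but it becomes so when an entropy is added, by the computation behind the Csisz\'ar--Kullback--Pinsker inequality. At the quadratic endpoint this requires the entropy $a\ln^{1+p}a$, with $p$ small, and a matching kernel.

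Section \ref{s2} bounds the entropy flux at each point. Section \ref{s3} contains the interaction estimate. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s4}. The two parts of Theorem \ref{th3} occupy Section \ref{s5} and the appendix.

\section{Entropy flux}\label{s2}

We first work with a bounded generator, so that every computation is classical. Let $\cX$ be a compact Hausdorff space, let $\Pi$ be a positive operator on $C(\cX)$ with $\Pi1=1$, and let $\eps>0$. We set $L=(\Pi-I)/\eps$ and $S_t=e^{tL}$, so that $S_t$ is positive and $S_t1=1$. For each $x$, the map $f\mapsto\Pi f(x)$ is a probability measure. Hence every convex $C^1$ function $\phi$ satisfies
\begin{equation}\label{jensen}
L\phi(z)\geq\nabla\phi(z)\cdot Lz.
\end{equation}
Let $\varphi\in C(\cX;[0,1])$ and $T_0\leq T$. We consider a nonnegative solution $a\in C^1([0,T_0);C(\cX)^P)$ of
\begin{equation}\label{bdd}
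\dt a-DLa=\varphi\,Q(a),\qquad 0\leq a_i(0)\leq M_0.
\end{equation}
The factor $\varphi$ will serve to handle semigroups which lose mass. All times below belong to $[0,T_0)$. \emph{Constants $C$ depend only on $P,\Lambda,\nu,\omega$. Constants $C'$ may also depend on $\gamma,T,M_0$.}

In case (E) we take $\nu=2$ and, after multiplying $a$ by a constant, we assume $\omega_i\geq1$. Changing $\eps$, we assume $\max_iD_i=1$; if $D=0$, we replace $D$ and $\Pi$ by the identity. Let $0\leq d_1<\dots<d_m=1$ be the distinct values of the $D_i$, and let $G_j=\{i:D_i=d_j\}$.

For $v\geq1$ and $0\leq p\leq2$, set $\Phi_p(v)=\int_1^v(\ln s)^p\,ds$. This function is convex and increasing. Restricting the integral to $[\sqrt v,v]$ for the lower bound, we find
\begin{equation}\label{Phi}
\tfrac1{11}\,v(\ln v)^p\leq\Phi_p(v)\leq v(\ln v)^p,\qquad v\geq e.
\end{equation}
We represent the group $G_j$ by a single density $v_j\geq e$, defined by
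\[
\begin{array}{lll}
\text{case (M):}&v_j=e+\sum_{i\in G_j}a_i,&\sigma=0,\\[0.2cm]
\text{case (E):}&\Phi_1(v_j)=1+\sum_{i\in G_j}\omega_i\Phi_1(1+a_i/\omega_i),\quad&\sigma=1.
\end{array}
\]
We write $k_j=\ln v_j\geq1$ and $h_j=\Phi_\sigma(v_j)$. At each point, $*$ denotes an index at which $v_j$ is largest.

\begin{prop}\label{flux}
There is a constant $H$, of type $C'$, such that for all $t$ and $x$
\[
\sum_jd_j\int_0^th_j(s,x)\,ds\leq H.
\]
\end{prop}

This is a form of the duality bound of \cite{PS1,CV}, applied to the entropy as in \cite{So}. We first derive the inequalities satisfied by the $v_j$. They are all that we shall use of the system.

\begin{lemm}\label{group}
There are continuous functions $F_j$ such that $\dt v_j-d_jLv_j\leq F_j$ and
\begin{equation}\label{R}
\sum_jk_j^\sigma F_j\leq Cv_*k_*^\sigma,\qquad F_j\geq-Cv_*^{\nu-1}v_j.
\end{equation}
Consequently,
\begin{equation}\label{null}
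k_j^\sigma F_j\leq Cv_*k_*^\sigma\Big(1+\sum_{l\neq j}v_l^{\nu-1}\Big).
\end{equation}
\end{lemm}

\begin{pf}
We first check that $v_j$ is a convex function of $a$. This is clear in case (M). In case (E) it is a computation of the type found in \cite[\S3.16]{HLP}. Put $b_i=1+a_i/\omega_i$, and note that $b_i\leq v_j$ for $i\in G_j$. Along a line with $b_i'=\xi_i$, and with sums taken over $G_j$,
\[
k_jv_j'=\sum\omega_i\xi_i\ln b_i,\qquad k_jv_j''+\frac{(v_j')^2}{v_j}=\sum\omega_i\frac{\xi_i^2}{b_i}.
\]
The ratio $b\ln^2b/\Phi_1(b)$ is increasing, because both terms vanish at $b=1$ and the ratio of their derivatives is $\ln b+2$. Hence
\[
\sum\omega_ib_i\ln^2b_i\leq\frac{v_jk_j^2}{\Phi_1(v_j)}\sum\omega_i\Phi_1(b_i)\leq v_jk_j^2.
\]
The Cauchy--Schwarz inequality now gives $(v_j')^2/v_j\leq\sum\omega_i\xi_i^2/b_i$, that is, $v_j''\geq0$.

By \eqref{jensen}, we can take $F_j=\varphi\sum_{i\in G_j}Q_i(a)\,\partial v_j/\partial a_i$. The derivatives $\partial v_j/\partial a_i$ equal $1$ in case (M) and $\ln b_i/k_j\in[0,1]$ in case (E). By \eqref{pos} and \eqref{growth} we have $Q_i(a)\geq-\Lambda(1+|a|)^{\nu-1}a_i$. This gives the second inequality of \eqref{R}.

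The first one follows from \eqref{mass} in case (M). In case (E) we apply \eqref{entropy} at the shifted point $a+\omega$, a device from \cite{GV,CV}:
\[
\sum_jk_jF_j=\varphi\sum_iQ_i(a)\ln b_i\leq\varphi\sum_i\big(Q_i(a)-Q_i(a+\omega)\big)\ln b_i\leq Cv_*k_*.
\]
Finally, \eqref{null} follows from \eqref{R} and from $v_*^{\nu-1}v_l\leq v_*v_l^{\nu-1}$.
\end{pf}

By \eqref{jensen} again, for $0\leq p\leq2$,
\begin{equation}\label{sub}
\dt\Phi_p(v_j)-d_jL\Phi_p(v_j)\leq k_j^pF_j.
\end{equation}

\begin{pf}[Proof of Proposition \ref{flux}]
From \eqref{sub}, \eqref{R} and \eqref{Phi} we get $\dt\sum h_j-L\sum d_jh_j\leq C\sum h_j$. With this $C$, let $W=\int_0^te^{-Cs}\sum d_jh_j\,ds$. Then
\[
\dt W\leq e^{-Ct}\sum_jh_j(t)\leq\sum_jh_j(0)+LW.
\]
Duhamel's formula gives $W(t)\leq t\,\|\sum h_j(0)\|_\infty$.
\end{pf}

\section{Convex interaction principle}\label{s3}

For a parameter $\delta\in(0,1]$, we set
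\[
p=\sigma\delta/4,\qquad\beta=\sigma-p,\qquad u_j=\Phi_p(v_j),\qquad f_j=k_j^pF_j.
\]
Thus $\dt u_j-d_jLu_j\leq f_j$. In case (M) we have $p=\beta=0$. The aim of this section is to bound the total production of the $u_j$.

\begin{prop}\label{triangle}
One can choose $\delta$, depending only on the same quantities as $C'$, so that for all $t$, everywhere on $\cX$,
\[
\sum_j\int_0^t\int_0^{2(t-\tau)}S_rf_j^+(\tau)\,dr\,d\tau\leq C'.
\]
\end{prop}

We regard $v=\Phi_p^{-1}(u)$ and $k=\ln v$ as functions of $u\geq0$. The functions
\[
h(u)=\int_0^uk^\beta=\Phi_\sigma(v),\qquad\Psi(u)=\int_0^uk=\Phi_{p+1}(v)
\]
are convex, and $\Psi''=1/(vk^p)$. With $\tilde v,\tilde k$ associated to $\tilde u$ in the same way, we define the symmetric kernels
\[
w(u,\tilde u)=\Big(\frac1{k^\beta}+\frac1{\tilde k^\beta}+\frac1{\delta(k\tilde k)^{\beta/2}}\Big)^{-1},\qquad
\Omega(u,\tilde u)=\int_0^u\!\!\int_0^{\tilde u}w.
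\]
Note that $w$ is nondecreasing in each variable and that
\begin{equation}\label{w}
w\leq\min\{k^\beta,\tilde k^\beta,\delta(k\tilde k)^{\beta/2}\}\leq3w.
\end{equation}

\begin{lemm}\label{kernel}
For $v,\tilde v\geq e$, the function $\Omega$ is $C^2$ and convex in each variable separately. Moreover, with an absolute constant $c>0$,
\[
0\leq\partial_u\Omega\leq h(\tilde u),\qquad
0\leq\partial_u\partial_{\tilde u}\Omega\leq\delta(k\tilde k)^{\beta/2},\qquad
c\,v\tilde v(k\tilde k)^pw\leq\Omega\leq u\,h(\tilde u).
\]
\end{lemm}

\begin{pf}
We have $0\leq\partial w/\partial k\leq\beta w/k$. This allows differentiation under the integral sign and gives the separate convexity. The upper bounds follow from \eqref{w}. For the lower bound, write $du=k^pdv$ and restrict the integral to $[\sqrt v,v]\times[\sqrt{\tilde v},\tilde v]$. On this set the two logarithms are at least $k/2$ and $\tilde k/2$, so the kernel is at least $2^{-\beta}w(u,\tilde u)$.
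\end{pf}

The next lemma controls the reaction by the interaction between different groups. It is essential that its first constant does not depend on $\delta$ or $K$.

\begin{lemm}\label{point}
There is a constant $C_1$, of type $C$, with the following property. For all $\delta\in(0,1]$ and $K\geq1$ there is $C_2$, depending only on $\delta,K,P,\Lambda,\nu,\omega$, such that
\[
\sum_jk_jf_j+K\sum_jf_j^+\leq C_1\sum_{j<l}\Omega(u_j,u_l)+C_2\sum_j\Psi(u_j).
\]
\end{lemm}

\begin{pf}
By \eqref{null}, the left side is bounded above when $v_*$ is bounded, while $\Psi(u_*)\geq e/11$. So we may assume that $v_*$ is large in terms of $\delta$ and $K$.

The first inequality of \eqref{R} reads
\[
f_*\leq Cv_*k_*^p-\sum_{j\neq*}(k_j/k_*)^\beta f_j.
\]
In particular $f_*^+\leq Cv_*k_*^p+\sum_{j\neq*}f_j^-$. Setting $\lambda_j=k_j^\beta k_*^{1-\beta}-k_j\geq0$, we see that the left side in the lemma is at most
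\[
CKv_*k_*^{p+1}+\sum_{j\neq*}\big[(K-\lambda_j)f_j^++(K+\lambda_j)f_j^-\big].
\]
The first term is at most $C_2\Psi(u_*)$. For $j\neq*$, put
\[
w_j=w(u_j,u_*)\geq\delta/3,\qquad R_j=v_jv_*(k_jk_*)^pw_j,\qquad\eta=v_*^{\nu-2}k_*^{-p}.
\]
By Lemma \ref{kernel}, it is enough to bound the $j$-th bracket by $CR_j$. In both cases (E) and (M), $\eta\to0$ as $v_*\to\infty$.

\smallskip
\noindent{\it The negative part.} By \eqref{R},
\[
f_j^-\leq Cv_*^{\nu-1}v_jk_j^p=C\eta R_j/w_j.
\]
So $Kf_j^-\leq R_j$ for large $v_*$. We claim that $\lambda_j\eta\leq3w_j$, which gives $\lambda_jf_j^-\leq CR_j$. In case (M), $\lambda_j\eta\leq k_*v_*^{\nu-2}\leq\delta$ for large $v_*$. In case (E), let $r=k_*/k_j\geq1$. Since $2p/\beta\leq\delta$,
\[
\lambda_j\eta=k_j^\beta(1-r^{-p})\leq k_j^\beta\min\{1,p\ln r\}\leq k_j^\beta\min\{1,\delta r^{\beta/2}\}\leq3w_j.
\]

\noindent{\it The positive part.} It matters only if $\lambda_j<K$. With $n=1/(1-\beta)\geq1$, this means that $k_*<k_j(1+K/k_j)^n$. By convexity and $k_j\geq1$, we get $k_*-k_j\leq(1+K)^n-1$. So $v_*/v_j$ and $k_*/k_j$ are bounded in terms of $\delta$ and $K$. Now \eqref{null} yields
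\[
f_j^+\leq Ck_j^{-\beta}v_*^\nu k_*^\sigma\leq C_{\delta,K}\,v_*^{\nu-1}v_jk_j^p\leq 3C_{\delta,K}\,\eta R_j/\delta.
\]
Hence $Kf_j^+\leq R_j$ for large $v_*$.
\end{pf}

We now fix the parameters, in this order:
\[
B=C_1/\gamma,\qquad K=BH+1,\qquad\delta=\min\{1,(11BH)^{-1}\}.
\]
Let $\mathcal C_t$ be the convex set of continuous paths $u:[0,t]\to[\Phi_p(e),\infty)^m$ such that $\sum_jd_j\int_0^th(u_j)\,ds\leq H$. On this set we define
\[
\cF_t[u]=\sum_jd_j\int_0^t\Psi(u_j)\,ds+B\sum_{j<l}d_jd_l\iint_{0<s<s'<t}\Omega(u_j(s),u_l(s'))\,ds\,ds'.
\]

\begin{lemm}\label{convex}
The functional $\cF_t$ is convex on $\mathcal C_t$.
\end{lemm}

\begin{pf}
Let $\xi$ be a direction and $I=\sum_jd_j\int_0^t\xi_j^2/(v_jk_j^p)\,ds$. By Lemma \ref{kernel}, the second derivative of $\cF_t$ in this direction is at least
\[
I-B\delta\Big(\sum_jd_j\int_0^tk_j^{\beta/2}|\xi_j|\,ds\Big)^2\geq I-B\delta I\sum_jd_j\int_0^tv_jk_j^\sigma\,ds\geq(1-11B\delta H)I\geq0.
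\]
We used the Cauchy--Schwarz inequality and then \eqref{Phi}.
\end{pf}

\begin{pf}[Proof of Proposition \ref{triangle}]
By Proposition \ref{flux}, each history $u(\cdot,x)$ belongs to $\mathcal C_t$. Let $\cF(t,x)=\cF_t[u(\cdot,x)]$. By Lemma \ref{convex}, $\cF(t,y)-\cF(t,x)$ is at least the derivative of $\cF_t$ at $u(\cdot,x)$ in the direction $u(\cdot,y)-u(\cdot,x)$. We average in $y$ with $\Pi$. Denoting the partial derivatives of $\Omega$ by $\Omega_1,\Omega_2\geq0$, we get
\[
L\cF\geq\sum_j\int_0^tk_j\,d_jLu_j\,ds+B\sum_{j<l}\iint_{s<s'}\big[d_l\Omega_1\,d_jLu_j(s)+d_j\Omega_2\,d_lLu_l(s')\big].
\]
We insert $d_jLu_j\geq\dt u_j-f_j$. In the double integrals, the terms containing $f$ are bounded below by $-BH\sum_j\int_0^tf_j^+$, by Lemma \ref{kernel} and Proposition \ref{flux}. The time derivatives give
\begin{align*}
\iint_{s<s'}(d_l\partial_s+d_j\partial_{s'})\,\Omega(u_j(s),u_l(s'))
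={}&(d_l-d_j)\int_0^t\Omega(u_j(s),u_l(s))\,ds\\
&+d_j\int_0^t\Omega(u_j(s),u_l(t))\,ds\\
&-d_l\int_0^t\Omega(u_j(0),u_l(s))\,ds.
\end{align*}
The last term is at least $-Hu_j(0)\geq-C'$. On the other hand,
\[
\dt\cF=\sum_jd_j\Psi(u_j(t))+B\sum_{j<l}d_jd_l\int_0^t\Omega(u_j(s),u_l(t))\,ds.
\]
Since $d_j\leq1$, and $d_l-d_j\geq\gamma$ for $j<l$, we conclude that
\begin{align*}
L\cF\geq{}&\frac12\dt\cF+\frac12\sum_j\Psi(u_j(t))-C'\\
&+\int_0^t\Big[C_1\sum_{j<l}\Omega(u_j,u_l)-\sum_jk_jf_j-BH\sum_jf_j^+\Big]ds.
\end{align*}
Let $Y=\int_0^t\sum\Psi(u_j)\,ds$ and $E=\int_0^t\sum f_j^+\,ds$. Lemma \ref{point} turns this inequality into
\[
\dt\cF-2L\cF+\dt Y+2E\leq C'(1+Y).
\]
Put $z(t)=\int_0^tS_{2(t-s)}Y(s)\,ds$. As $Y(0)=0$, we have $\dt z=\int_0^tS_{2(t-s)}\partial_sY(s)\,ds$. Since $\cF\geq0$ and $\cF(0)=0$, Duhamel's formula gives
\[
\dt z+2\int_0^tS_{2(t-s)}E(s)\,ds\leq C'(1+z).
\]
By Gronwall's lemma, $z\leq C'$ at each point. As $\dt z\geq0$, the second term on the left is bounded by $C'$. The change of variable $r=2(t-s)$ shows that it is the quantity in the statement.
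\end{pf}

\section{Transversality argument}\label{s4}

We now prove Theorems \ref{th1} and \ref{th2}. By \eqref{null}, the growth rate of one group is controlled by the other groups. We therefore need to integrate each density along the flow of a different group.

\begin{lemm}\label{trans}
For $l\neq j$ and all $t$, we have $\int_0^tS_{d_j(t-s)}u_l(s)\,ds\leq C'$.
\end{lemm}

\begin{pf}
By Duhamel's formula, $u_l(s)\leq C'+\int_0^sS_{d_l(s-\tau)}f_l^+(\tau)\,d\tau$. So the integral is at most
\[
C'T+\int_0^t\int_\tau^tS_{d_j(t-s)+d_l(s-\tau)}f_l^+(\tau)\,ds\,d\tau.
\]
The variable $r=d_j(t-s)+d_l(s-\tau)$ stays in $[0,t-\tau]$, and $|dr/ds|\geq\gamma$. Proposition \ref{triangle} gives the result.
\end{pf}

\begin{corr}\label{sup}
The problem \eqref{bdd} has a global nonnegative solution, and $a_i\leq M$ on $[0,T]\times\cX$ for a constant $M$ of type $C'$.
\end{corr}

\begin{pf}
Extend $Q$ to $\R^P$ by $Q(a^+)$. Then \eqref{bdd} is an ordinary differential equation in $C(\cX)^P$ with a locally Lipschitz field. Where $a_i<0$, condition \eqref{pos} gives $\dt a_i\geq-\eps^{-1}\|a_i^-\|_\infty$. So $a\geq0$ by Gronwall's lemma. It remains to bound $a$ on $[0,T_0)$.

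In both cases (E) and (M), $v^{\nu-1}=o(\Phi_p(v))$ as $v\to\infty$. By \eqref{sub} and \eqref{null}, for every $\theta>0$,
\[
\dt h_j-d_jLh_j\leq h_*\Big(C'_\theta+\theta\sum_{l\neq j}u_l\Big).
\]
Let $\bar h(t)$ be the supremum of $h_*$ on $[0,t]\times\cX$. Duhamel's formula and Lemma \ref{trans} give
\[
\bar h(t)\leq\bar h(0)+C'_\theta\int_0^t\bar h(s)\,ds+\theta C'\bar h(t).
\]
We choose $\theta=1/(2C')$ and apply Gronwall's lemma.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th2}]
Let $(S_t)$ now be the given semigroup, and let $L_\eps=(S_\eps-I)/\eps$. By Gelfand's theorem, $L^\infty(\mu)$ can be identified, as an ordered Banach algebra, with a space $C(\cX_0)$. We form $\cX$ by adding an isolated point $o$ to $\cX_0$, and we set
\[
\Pi f=S_\eps(f|_{\cX_0})+(1-S_\eps1)f(o)\ \text{ on }\cX_0,\qquad\Pi f(o)=f(o).
\]
Let $\varphi$ be the indicator function of $\cX_0$, and let $a^0(o)=0$. Corollary \ref{sup} then provides a solution $a^\eps$ of $\dt a^\eps-DL_\eps a^\eps=Q(a^\eps)$ in $L^\infty(\mu)^P$, with $0\leq a_i^\eps\leq M$ on $[0,T]$.

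Let $\tilde Q$ be the composition of $Q$ with the projection onto $[0,M]^P$. It is globally Lipschitz, so \eqref{mild} with $\tilde Q$ has a solution $a\in C([0,T];L^1(\mu)^P)$. Hille's exponential formula \cite[Chapter 1, Theorem 8.1]{Pa} states that $e^{tL_\eps}f\to S_tf$ in $L^1(\mu)$ as $\eps\to0$, for each $f$, uniformly for bounded $t$. The operators $e^{tL_\eps}$ are uniformly bounded for bounded $t$ and $\eps\leq1$. Subtracting the two Duhamel formulas, we get
\[
\|a^\eps(t)-a(t)\|_1\leq o(1)+\mathrm{const}\int_0^t\|a^\eps(s)-a(s)\|_1\,ds.
\]
Hence $a^\eps\to a$, so that $0\leq a_i\leq M$ and $a$ solves \eqref{mild}. Uniqueness follows from Gronwall's lemma, and $T$ is arbitrary.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th1}]
Apply Theorem \ref{th2} to the heat semigroup on $L^1(\R^N,e^{-|x|}dx)$. For smooth $Q$ and $a^0$, a bounded solution is smooth by the usual local parabolic bootstrap.
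\end{pf}

\section{Large dimension argument}\label{s5}

The notation of Sections \ref{s2}--\ref{s4} is no longer in force. Both counterexamples are first built for a transport system
\begin{equation}\label{hyp}
\dt b_i+c_i\dy b_i=Q_i(b),\qquad y\in\R,
\end{equation}
where $Q$ is smooth, satisfies \eqref{pos} and vanishes at $0$, and the $c_i$ are not all equal. Nonnegative $C_c^\infty$ data give solutions which remain smooth, nonnegative and compactly supported as long as they are bounded. We choose $d\in\R$ and $\theta>0$ so that all the numbers $D_i=d-\theta c_i$ lie in $[\underline d,\bar d]$.

\begin{lemm}\label{transfer}
Let $b$ be such a solution on $[0,t_1]$. For all large $N$, there are nonnegative data $a^0\in C_c^\infty(\R^N)$, with $\|a^0\|_\infty=\|b(0)\|_\infty$, for which the solution of \eqref{sys} exists on $[0,t_1]$ and satisfies $\|a(t_1)\|_\infty\geq\|b(t_1)\|_\infty-1$.
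\end{lemm}

\begin{pf}
Let $s=|x|^2/(2N)$ and $b^N(t,x)=b(t,(s+d\,t-s_0)/\theta)$. We take $s_0$ so large that the support of $b$ corresponds to $s>0$. Then
\[
\dt b^N-D\Delta b^N-Q(b^N)=-\frac{2s}{N\theta^2}D\,\dy^2b=O(1/N)
\]
uniformly on $[0,t_1]\times\R^N$. Take $a^0=b^N(0)$. The heat semigroup is a contraction in $L^\infty$, so Gronwall's lemma gives $\|a(t)-b^N(t)\|_\infty=O(1/N)$ as long as this norm is at most $1$. For large $N$, this holds up to $t_1$.
\end{pf}

To prove Theorem \ref{th3}, it therefore suffices to find uniformly bounded data for \eqref{hyp} whose solutions are not uniformly bounded for $t<1$.

\medskip
\begin{pf}[Proof of Theorem \ref{th3}(a)]
Let $\kappa=1/(\nu-1)<1$. Fix $\lambda\in(\kappa,1)$ and $\xi_0\in(1,1/\lambda)$. Let $\zeta\in C_c^\infty(-1,1)$ be even, nonnegative, and equal to $1$ on $[-\lambda\xi_0,\lambda\xi_0]$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

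\smallskip
\noindent{\it Step 1: the reaction.} With $\rho=a_1+a_2$ and $V=(a_1-a_2)/\rho$, set
\[
q_{1,2}(V)=\tfrac12\zeta(V)\big[\kappa-\lambda\pm(1+\kappa)V\big],\qquad q_3(V)=(\lambda-\kappa)\zeta(V),
\]
\[
Q^0_i(a)=\rho^\nu q_i(V)\,\chi\big(a_3/(\eps\rho)\big).
\]
The field $Q^0$ is homogeneous of degree $\nu$ and smooth on $\R^3_+\setminus\{0\}$. It satisfies \eqref{pos} and $\sum Q_i^0=0$. Where it does not vanish,
\[
\sum_iq_i\ln a_i=\sum_iq_i\ln(a_i/\rho)\leq\zeta(V)\big[C+(\lambda-\kappa)\ln(2\eps)\big].
\]
We fix $\eps$ so small that \eqref{entropy} holds. The velocities are $(c_1,c_2,c_3)=(1,-1,c)$, with $c>1$ to be chosen.

\smallskip
\noindent{\it Step 2: a self-similar solution for the first two species.} For $i=1,2$, the functions $b_i=(1-t)^{-\kappa}A_i(\xi)$, $\xi=y/(1-t)$, solve $\dt b_i+c_i\dy b_i=\rho^\nu q_i(V)$ if
\begin{equation}\label{profile}
\kappa A_i+(\xi+c_i)A_i'=A^\nu q_i\big((A_1-A_2)/A\big),\qquad A=A_1+A_2.
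\end{equation}
On $[-\xi_0,\xi_0]$, a positive solution is $A_{1,2}=(1\mp\lambda\xi)/2$. We continue it to $\xi\geq\xi_0$, where \eqref{profile} is a regular differential system.

As long as the solution is positive, $J=\sum(\xi+c_i)A_i\geq(\xi-1)A$ satisfies $J'\leq(1-\kappa)A\leq(1-\kappa)J/(\xi-1)$. Hence $A\leq C\xi^{-\kappa}$. Since $\zeta$ has compact support, the right side of \eqref{profile} is bounded in absolute value by $CA^{\nu-1}A_i\leq CA_i/\xi$. Therefore
\[
\frac{d}{d\xi}\ln\big((\xi+c_i)^\kappa A_i\big)=O(\xi^{-2}).
\]
So the solution is global and positive, and $A$ is comparable to $\xi^{-\kappa}$. We extend it to $\xi\leq-\xi_0$ by the symmetry $A_1(-\xi)=A_2(\xi)$. Then $\rho=b_1+b_2$ is comparable to $r^{-\kappa}$ on $[0,1)\times\R$, where $r=1-t+|y|$.

\smallskip
\noindent{\it Step 3: the third species.} Let $b_3$ solve $\dt b_3+c\,\dy b_3=\rho^\nu q_3(V)$ with $b_3(0)=0$. For $s\geq0$, the quantity $1-t+s+|y-cs|$ dominates both $r/c$ and $|y-cs|$. Thus
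\[
0\leq b_3(t,y)\leq C\int_\R\big(r/c+|y-cs|\big)^{-1-\kappa}ds\leq Cc^{\kappa-1}r^{-\kappa},
\]
with $C$ independent of $c$. For large $c$ we get $b_3\leq\eps\rho$, so that $b$ solves \eqref{hyp} with the reaction $Q^0$.

\smallskip
\noindent{\it Step 4: truncation.} On the cone $|y|\leq c(1-t)$ we have $\rho\geq2\rho_0$ for some $\rho_0>0$. The reaction $Q=(1-\chi(\rho/\rho_0))Q^0$ is smooth and has all the required properties. Take nonnegative $C_c^\infty$ data equal to $b(0)$ on $[-c,c]$. By finite speed of propagation, the corresponding solution agrees with $b$ in the cone as long as it exists. So it becomes unbounded at or before time $1$, and Lemma \ref{transfer} applies.
\end{pf}

\appendix
\section{Proof of Theorem \ref{th3}(b)}

We build a relay for \eqref{hyp}. A thin spike releases its mass into a gas governed by the Carleman model. A much thinner spike then captures almost all of this gas, and the process is repeated.

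\smallskip
\noindent{\it Step 1: the system.} There are two families $\iota\in\{0,1\}$, each made of six species $(p,q,X,Z,U,W)$. Within a family we write $\partial=\dt+\iota\dy$, and $\bar Z$ denotes the species $Z$ of the other family. Let $g(s)=e^{-1/s}$ for $s>0$ and $g(s)=0$ otherwise. With $\chi$ as above, the equations are
\begin{align*}
(\partial+\dy)p&=q^2-p^2-\Gamma Xp+\tfrac12\bar Z^2,\\
(\partial-\dy)q&=p^2-q^2-\Gamma Xq+\tfrac12\bar Z^2,\\
\partial X&=\Gamma X(p+q)-X\big(Z+g(U-1)\big),\\
\partial Z&=X\big(Z+g(U-1)\big)-Z^2,\\
\partial U&=-\partial W=1-\chi(2W).
\end{align*}
The absolute constant $\Gamma$ is fixed in Step 6. The reaction is smooth, satisfies \eqref{pos}, conserves the total mass, and has gradient $O(|a|)$.

\smallskip
\noindent{\it Step 2: the data.} Let $\ell_0$ be a small absolute constant. Set $\ell_n=\ell_0^{2^n}$ and $T_n=1-2^{-n}$. Let $y_n(t)$ be the affine function of slope $n\bmod2$ determined by $y_0=0$ and $y_n(T_{n-1})=y_{n-1}(T_{n-1})$. We attach the strip $\Sigma_n=\{|y-y_n(t)|\leq\ell_n^5\}$ to the family $n\bmod2$. Since $y_{n+2}-y_n=(-1)^n2^{-n-1}$, the other strips of this family stay at distance at least $2^{-n-2}$ from $y_n$. We take $\ell_0\leq2^{-10}$, so that $\sqrt{\ell_{n-1}}\leq2^{-n-4}$.

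Fix $\bar n\geq1$. We take nonnegative $C_c^\infty$ data with $p=q=Z=0$. In each family, $X$ is supported in the strips $\Sigma_n$, $n\leq\bar n$, of that family. It has mass $1/2$ in $\Sigma_0$, and mass $\ell_n^5$ in $\Sigma_n$ for $n\geq1$. On $\Sigma_n$ we put $U=1-T_n$ and $W=2$. Such data can be chosen bounded independently of $\bar n$.

We may assume that the solution exists on $[0,T_{\bar n}]$, since otherwise it is unbounded. The species $X$ and $Z$ remain supported in their strips. On $\Sigma_n$ we have $U-1=t-T_n$. So on this strip, up to time $T_n$, $Z=0$ and $X$ is nondecreasing along its characteristics.

Let $m_n$ be the minimum of $1/2$ and the mass of $X$ in $\Sigma_n$ at time $T_n$. We shall prove that, for $1\leq n\leq\bar n$ and an absolute constant $C$,
\begin{equation}\label{relay}
m_{n-1}\geq\tfrac14\quad\Longrightarrow\quad m_n\geq m_{n-1}-\frac{C}{\ln(1/\ell_{n-1})}.
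\end{equation}
For small $\ell_0$ these losses add up to less than $1/4$. Then $m_{\bar n}\geq1/4$, so that $\|X(T_{\bar n})\|_\infty\geq\ell_{\bar n}^{-5}/8$. Lemma \ref{transfer} then gives the theorem.

To prove \eqref{relay}, write $\ell=\ell_{n-1}$. We move the origin of time to $T_{n-1}$ and use the frame in which $y_n=0$. Then $\Sigma_n=\{|y|\leq w\}$, with $w=\ell^{10}$. We work in the region $0\leq t\leq\sqrt\ell$, $|y|\leq3\ell+t$. It precedes $T_n$ and meets no other strip of the family of $\Sigma_n$. Let $m(t)\geq\ell^{10}$ be the mass of $X$ in $\Sigma_n$, which is nondecreasing.

\smallskip
\noindent{\it Step 3: release.} In the family of $\Sigma_{n-1}$, follow a characteristic inside that strip, and let $X_0=X(0)$. We claim that
\begin{equation}\label{release}
\int_0^\ell Z^2\,dt\geq(1-\ell)X_0-\ell^{-4}.
\end{equation}
We may assume that $X_0\geq\ell^{-4}$. Put $R=\ell X_0\geq\ell^{-3}$. Since $(X+Z)'\geq-Z^2$, the claim holds if $X+Z\leq R$ at some time in $[0,\ell]$.

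Otherwise, $Z'\geq\frac R2(Z+g(t))$ whenever $Z\leq R/4$. If $Z\leq R/4$ held throughout $[\ell/4,\ell/2]$, we would get
\[
R/4+1\geq\exp(R\ell/8-4/\ell)\geq\exp(R^{2/3}/8-4R^{1/3}),
\]
which is false for small $\ell_0$. So $Z$ exceeds $R/4$ by time $\ell/2$, and it cannot return below this level before time $\ell$. Thus $\int_0^\ell Z^2\geq\ell R^2/32\geq X_0/(32\ell)\geq X_0$, and \eqref{release} follows.

From now on, all the species belong to the family of $\Sigma_n$. Integrating \eqref{release} across $\Sigma_{n-1}$, we see that by time $\ell$ the species $p,q$ have received a mass at least
\[
\hat m=m_{n-1}-3\ell\geq1/5.
\]
No mass leaves the expanding interval $|y|\leq2\ell+t$, which contains $\Sigma_{n-1}$. Therefore
\[
m(\ell)+\int_{|y|\leq3\ell}(p+q)(\ell,y)\,dy\geq\hat m.
\]
If $m(\ell)\geq\hat m$, then \eqref{relay} is proved. We assume the contrary.

\smallskip
\noindent{\it Step 4: a comparison gas.} At time $\ell$, choose smooth functions $0\leq\tilde p\leq p$ and $0\leq\tilde q\leq q$, supported in $|y|\leq4\ell$, with total mass $\hat m-m(\ell)\leq1/2$. Let them evolve by
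\[
(\dt+\dy)\tilde p=\tilde q^2-\tilde p^2-\Gamma X\tilde p,\qquad(\dt-\dy)\tilde q=\tilde p^2-\tilde q^2-\Gamma X\tilde q.
\]
This system is cooperative, so $\tilde p\leq p$ and $\tilde q\leq q$. The mass $\mu(t)=\int(\tilde p+\tilde q)\,dy$ is nonincreasing, and $m'\geq-\mu'$. In particular $m+\mu\geq\hat m$.

We need a decay estimate of the type of Illner and Reed \cite{IR}, which is elementary for small mass. Suppose that $\tilde p,\tilde q\leq A$ at some time. This bound persists by comparison. The mass to the right of a characteristic of $\tilde p$ decreases at a rate at least $2\tilde q$, so $\int\tilde q\,dt\leq1/4$ along that line. On the same line $\tilde p'\leq A\tilde q-\tilde p^2$. Hence $\tilde p\leq1/s+A/4$ after a further time $s$, and likewise for $\tilde q$. So the bound $A$ improves to $A/2$ in time $4/A$. Summing over dyadic values of $A$ gives $\tilde p,\tilde q\leq4/(t-\ell)$. Thus, for $t\geq3\ell$,
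\begin{equation}\label{decay}
\tilde p,\tilde q\leq6/t,\qquad\tilde p=\tilde q=0\ \text{ for }|y|\geq2t.
\end{equation}

\noindent{\it Step 5: capture.} There is an absolute constant $c_0>0$ such that, if $3\ell\leq t\leq\sqrt\ell/10$ and $\mu(t)\geq\ell$, then
\begin{equation}\label{capture}
\mu(t)-\mu(10t)\geq c_0\,\mu(t)^2\min\{1,\Gamma m(t)\}.
\end{equation}
Write $\mu=\mu(t)$, and let $c$ denote positive absolute constants. By \eqref{decay}, the gas in $\Sigma_n$ has mass at most $8\ell^9\leq\mu/3$. So one side of the strip, say $y>w$, carries a mass at least $\mu/3$; the other case is symmetric.

We claim that $\int_{y>w}\tilde q(t')\,dy\geq c\mu^2$ for $t'=t$ or $t'=3t$. This is clear unless $\int_{y>w}\tilde p(t)\,dy\geq\mu/6$. In that case, since the loss rates outside the strip are at most $6/t$, we have $\int_{y>w+t}\tilde p(s)\,dy\geq c\mu$ for $2t\leq s\leq3t$. By \eqref{decay} and the Cauchy--Schwarz inequality, $\int_{y>w+t}\tilde p(s)^2dy\geq c\mu^2/t$. The mass of $\tilde q$ created by this term stays in $y>w$ until time $3t$, and it is damped by a factor at most $e^6$. The claim follows.

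Each characteristic of $\tilde q$ issued from $(t',y)$, with $w<y\leq6t$, crosses the whole strip before time $10t$. Since $X$ is nondecreasing in time, $\int_{t'}^{10t}X\,ds\geq m(t)$ along it. On this line we also have $\tilde q(s)\geq e^{-54}\,\tilde q(t',y)\exp(-\Gamma\int_{t'}^sX)$. Hence
\[
\int_{t'}^{10t}\Gamma X\tilde q\,ds\geq e^{-54}\,\tilde q(t',y)\big(1-e^{-\Gamma m(t)}\big).
\]
Integrating in $y$ gives \eqref{capture}.

\smallskip
\noindent{\it Step 6: conclusion.} Fix $\Gamma\geq10$ with $c_0\Gamma\geq100\,e^{200}$. Let $s_i=3\ell\cdot10^i$ and $J=\lfloor\frac1{10}\ln(1/\ell)\rfloor$. For small $\ell_0$ we have $s_{2J}\leq\sqrt\ell$ and $e^{200J}\geq\ell^{-10}$.

As long as $m(s_i)<1/\Gamma$, we have $\mu(s_i)\geq1/10$, and \eqref{capture} gives $m(s_{i+1})\geq e^{200}m(s_i)$. Since $m(s_0)\geq\ell^{10}$, it follows that $m(s_J)\geq1/\Gamma$.

For $J\leq i<2J$, either $\mu(s_i)<\ell$, or $\mu(s_{i+1})\leq\mu(s_i)-c_0\mu(s_i)^2$. In the second case $1/\mu$ increases by at least $c_0$. Hence $\mu(s_{2J})\leq\max\{\ell,1/(c_0J)\}$, and
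\[
m(s_{2J})\geq\hat m-\mu(s_{2J})\geq m_{n-1}-\frac{C}{\ln(1/\ell)}.
\]
This proves \eqref{relay}, and with it Theorem \ref{th3}(b).\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Be} J. T. Beale, Large-time behavior of discrete velocity Boltzmann equations, {\it Comm. Math. Phys.} 106 (1986), 659--678.

\bibitem{Bo} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, {\it Journ\'ees \'Equations aux d\'eriv\'ees partielles}, Saint-Jean-de-Monts, 1987.

\bibitem{CGV} M. C. Caputo, T. Goudon and A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, {\it Anal. PDE} 12 (2019), 1773--1804.

\bibitem{CV} M. C. Caputo and A. Vasseur, Global regularity of solutions to systems of reaction-diffusion with sub-quadratic growth in any dimension, {\it Comm. Partial Differential Equations} 34 (2009), 1228--1250.

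\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 281--307.

\bibitem{FGZ} P. Foug\`eres, I. Gentil and B. Zegarli\'nski, Solution of a class of reaction-diffusion systems via logarithmic Sobolev inequality, arXiv:1405.1170.

\bibitem{Gl} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, {\it Comm. Pure Appl. Math.} 18 (1965), 697--715.

\bibitem{GV} T. Goudon and A. Vasseur, Regularity analysis for systems of reaction-diffusion equations, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010), 117--142.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{IR} R. Illner and M. C. Reed, The decay of solutions of the Carleman model, {\it Math. Methods Appl. Sci.} 3 (1981), 121--127.

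\bibitem{Ka} Ya. I. Kanel, Solvability in the large of a system of reaction-diffusion equations with the balance condition, {\it Differential Equations} 26 (1990), 331--339.

\bibitem{NT} P.-T. Nguyen and B. Q. Tang, Well-posedness for fractional reaction-diffusion systems with mass dissipation in $\R^N$, arXiv:2501.02603.

\bibitem{Pa} A. Pazy, {\it Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{PS1} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, {\it SIAM J. Math. Anal.} 28 (1997), 259--269.

\bibitem{PS2} M. Pierre and D. Schmitt, Examples of finite time blow up in mass dissipative reaction-diffusion systems with superquadratic growth, {\it Discrete Contin. Dyn. Syst.} 43 (2023), 1686--1701.

\bibitem{So} Ph. Souplet, Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth, {\it J. Evol. Equ.} 18 (2018), 1713--1720.

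\bibitem{Ta} L. Tartar, Existence globale pour un syst\`eme hyperbolique semi lin\'eaire de la th\'eorie cin\'etique des gaz, {\it S\'eminaire Goulaouic--Schwartz} 1975--1976, Exp. 1.

\end{thebibliography}

\end{document}
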